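\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhob}{\overline{\rho}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\title{Wasserstein barycenters of smooth positive densities:
prescribed zero sets and wild free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
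A Wasserstein barycenter solves an obstacle problem for a system of Monge--Amp\`ere
equations, whose free boundary is the boundary of its support. We show that this free
boundary has no regularity, even for smooth densities on a ball that are uniformly close
to a constant. In every dimension $d\ge2$, every compact set is the zero set of the
barycenter of a family of such densities, bounded in any given $C^k$ norm. Finitely many
measures already produce free boundaries of positive Lebesgue measure: three H\"older
densities suffice in $\R^3$, and $3k+3$ densities of class $C^k$ suffice in dimension at
least $3k+4$.
\end{abstract}

\textbf{Keywords:} Wasserstein barycenter, obstacle problem, free boundary, degenerate
Monge--Amp\`ere equation.

\medskip
\textbf{MS Classification:} 49Q22, 35J96, 35R35.

\section{Introduction}

Let $P$ be a probability measure on the quadratic Wasserstein space. Its barycenter $\rhob$
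minimizes $\mu\mapsto\int W_2^2(\mu,\nu)\d P(\nu)$. Agueh and Carlier \cite{AC} introduced
this notion for finitely supported $P$ and characterized it by an obstacle problem. In terms
of the Brenier potentials $\Phi_\nu$ from $\rhob$ to $\nu$, the problem reads formally
\begin{equation}\label{obstacle}
\begin{gathered}
\nu(\nabla\Phi_\nu)\det D^2\Phi_\nu=\rhob,\\
\int\Phi_\nu\d P(\nu)\le\tfrac12|x|^2,\quad\text{with equality on }\supp\rhob .
\end{gathered}
\end{equation}
Upper bounds on $\rhob$ are well understood \cite{AC,KP}. Lower bounds and the shape of the
support are not. Santambrogio and Wang \cite{SW} showed that convexity of the supports is not
inherited by the barycenter. Carlier, Eichinger and Kroshnin \cite{CEK} point out that the
regularity of the free boundary is largely unknown, and identify it as the main obstacle to
a central limit theorem. They avoid it by using the entropic penalization of \cite{BCP}. For
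densities on a ball that are bounded below and bounded in $C^{k,\beta}$, they prove that the
penalized barycenter is positive and of class $C^{k+2,\beta}$ on the ball. Without
penalization, the parametric rate of \cite{LPRS} is obtained by assuming that the maps
$\nabla\Phi_\nu$ are bi-Lipschitz.

The case of two measures suggests that \eqref{obstacle} might have a regularity theory. For
two positive H\"older densities on a ball, the Brenier map is a diffeomorphism up to the
boundary \cite{Caf}. The barycenter is then bounded below on its support, which is
diffeomorphic to a ball. Even for nonconvex smooth supports and smooth densities, Chen, Li,
Li, Liu and Wu \cite{CLLLW} have recently proved that the singular set of the Brenier map has
dimension at most $d-1$.

\smallskip

We show that there is no such theory for the free boundary of \eqref{obstacle}. Under the
very hypotheses of the regularity theorem of \cite{CEK}, the unpenalized barycenter can
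vanish on an arbitrary compact set, in any dimension $d\ge2$. The densities can moreover be
taken as close to a constant as we wish in the uniform norm. Inside a smaller ball, the
support can thus be any compact set that is the closure of its interior. It may have
infinitely many components, infinite perimeter, or a boundary of positive Lebesgue measure.
The same pathologies occur in the original setting of \cite{AC}: for three H\"older densities
in $\R^3$, and for finitely many $C^k$ densities in a dimension depending on $k$. By the
preceding paragraph, three is the smallest possible number. In particular, the bi-Lipschitz
hypothesis of \cite{LPRS} does not follow from smoothness and positivity of the data.

Our results have limits. An arbitrary zero set is obtained with infinitely many measures,
and the uniform bound holds for one given $k$ at a time. The zero set occupies a small part
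of the ball. We do not decide whether a free boundary of positive measure can occur for
finitely many $C^\infty$ densities, or for finitely many densities in the plane.

\smallskip

The constructions start from a simple remark. A convex function that is constant in one
direction has zero Monge--Amp\`ere measure, and such functions, taken in different
directions, can average to $|x|^2/2$. We perturb them so that their determinants all become
comparable to a given small function, while their average is unchanged. For finitely many
measures this is done by a finite expansion. For a general zero set we solve degenerate
Monge--Amp\`ere equations exactly, and then repair the average by adding to $P$ a small
amount of measures with oscillating potentials. Mixing is linear, so the loss of derivatives
in the equation does not accumulate.

Several ideas come from elsewhere. Wild contact sets for the scalar obstacle problem go back
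to Schaeffer \cite{Sch}. Perturbing a degenerate quadratic is the method of Lin \cite{Lin}
and Hong and Zuily \cite{HZ} for local solvability, and our energy estimate is of the type
introduced by Kohn and Nirenberg \cite{KN}. The repair step inverts a generalized Radon
transform in the manner of Beylkin \cite{Bey}.

\smallskip

Section~\ref{sec-setting} states the results, and section~\ref{sec-glue} reduces them to a
local problem. Finite families are treated in section~\ref{sec-finite} and arbitrary zero
sets in section~\ref{sec-general}. The appendix contains the existence theorem for degenerate
Monge--Amp\`ere equations that section~\ref{sec-general} relies on.

\section{Setting, assumptions and main results}\label{sec-setting}

Throughout, $B_r$ is the open ball of radius $r$ centered at $0$, $X:Y=\operatorname{tr}(XY)$,
and $\cof X$ is the cofactor matrix of $X$. We identify absolutely continuous measures with
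their densities. For a ball $B$ and $\eta\in(0,1)$, let $\cQ_\eta(B)$ be the set of continuous
probability densities on $\overline B$ such that
\[
1-\eta\le|B|\,\nu\le1+\eta .
\]
If $P$ is concentrated on $\cQ_\eta(B)$, its barycenters are supported in $\overline B$, since
projecting onto $\overline B$ decreases all the distances involved. There is exactly one, because
$W_2^2(\cdot,\nu)$ is strictly convex for absolutely continuous $\nu$
\cite[Proposition~7.19]{San}. When the barycenter has a continuous density on $\overline B$,
its \emph{zero set} is $\{x\in\overline B:\rhob(x)=0\}$.

We shall recognize barycenters through the easy half of the characterization of \cite{AC}.

\begin{lemma}\label{criterion}
Let $\rhob$ be a compactly supported probability measure. Let $\Phi$ be a random convex $C^1$
function on $\R^d$ such that $\Phi-|x|^2/2$ is bounded by a deterministic constant. Suppose
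that $U=|x|^2/2-\E\Phi$ is nonnegative and vanishes $\rhob$-a.e. Then $\rhob$ is a barycenter
of the law of $\nu=\nabla\Phi_\#\rhob$.
\end{lemma}

\begin{proof}
The function $|x|^2/2-\Phi$ is a Kantorovich potential from $\rhob$ to $\nu$. Hence, for every
$\mu$ with finite second moment,
$\frac12W_2^2(\mu,\nu)-\frac12W_2^2(\rhob,\nu)\ge\int(|x|^2/2-\Phi)\d(\mu-\rhob)$.
The expectation of the right-hand side is $\int U\d\mu\ge0$.
\end{proof}

\begin{thm}[finitely many measures]\label{thm-finite}
Let $\eta\in(0,1)$, let $k\ge0$ be an integer, and put $N=3k+3$. Let $F_0\subset\R^p$ be
compact, with $p\ge1$. There exist a ball $B\subset\R^{p+N}$ and densities
$\nu_1,\dots,\nu_N\in\cQ_\eta(B)$, of class $C^{k,\beta}(\overline B)$ for all $\beta<1$, whose
barycenter with equal weights has a $C^\infty(\overline B)$ density with zero set
$F_0\times[-1,1]^N$.

For $k=0$ and $N=3$, the same holds in $\R^3$ with zero set $F_1\times F_2\times F_3$, where
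$F_1,F_2,F_3\subset\R$ are arbitrary compact sets.
\end{thm}

\begin{thm}[arbitrary zero set]\label{thm-general}
Let $d\ge2$, $k\ge1$, $\eta\in(0,1)$, and let $F\subset\R^d$ be compact. There exist a ball
$B$, a constant $C$, and a probability measure $P$ concentrated on
\[
\bigl\{\nu\in\cQ_\eta(B)\cap C^\infty(\overline B):\ \|\nu\|_{C^k(\overline B)}\le C\bigr\},
\]
whose barycenter has a $C^\infty(\overline B)$ density $\rhob$ with zero set $F$.

More precisely, let $\zeta\colon\R^d\to[0,1]$ be smooth, equal to $1$ outside a compact set,
with $\{\zeta=0\}=F$. Let $U_0\ge0$ be smooth and vanish outside $F$. Then one can arrange
that, for some $c_1,c_2>0$ and suitable Brenier potentials,
\[
\rhob=c_1\zeta^{2d+6}\ \text{ near }F,\qquad\int\Phi_\nu\d P(\nu)=\tfrac12|x|^2-c_2U_0 .
\]
\end{thm}

A function $\zeta$ as above exists for every compact $F$, by Whitney's classical construction.

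\begin{corollary}\label{cor-support}
Let $K\subset B_1$ be compact and equal to the closure of its interior. There is a measure $P$
as in Theorem~\ref{thm-general} such that $\supp\rhob\cap B_2=K$, and such that the supports
of the empirical barycenters of an i.i.d.\ sample from $P$ converge almost surely to
$\supp\rhob$ in the Hausdorff distance. In particular, in every dimension $d\ge2$, the support
of the barycenter of finitely many $C^\infty$ densities in $\cQ_\eta(B)$ can have arbitrarily
many connected components.
\end{corollary}

For an example, take a Cantor set $E\subset\R$, and let $F_0$ be the union of $E$ and the
closed middle thirds of its bounded gaps. In Theorem~\ref{thm-finite}, the boundary of
$\supp\rhob$ then contains $E\times[-1,1]^N$, which has positive Lebesgue measure if $E$ does.
Taking $F_1=F_0$ and $F_2=F_3=[-1,1]$ gives such an example with three measures in $\R^3$.

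Barycenters commute with dilations. In the proofs we may therefore assume that the zero set
lies in $B_1$.

\section{Reduction to a local problem}\label{sec-glue}

Fix a smooth $\kappa\colon\R\to[0,1]$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=1$ on
$[2,\infty)$. For $T\ge2$ put
\[
\chi(x)=1-\kappa(|x|),\qquad\Theta_T(x)=1-\kappa(T^{-1}\log|x|).
\]
Thus $\Theta_T=1$ on $B_{e^T}\supset B_7$, $\Theta_T=0$ outside $B_{e^{2T}}$, and
$|x||\nabla\Theta_T|+|x|^2|D^2\Theta_T|\le C/T$.

Our model Hessian is $\Pi=\diag(0,2,1,\dots,1)$, for which $\cof\Pi=2e_1\otimes e_1$. A
symmetric matrix close to $\Pi$ has $d-1$ eigenvalues larger than $1/2$. Consequently,
\begin{equation}\label{sign}
\text{near $\Pi$, the smallest eigenvalue has the sign of the determinant.}
\end{equation}

\begin{definition}
A \emph{profile} consists of the following data.
\begin{itemize}
\item A bounded smooth function $\varrho\ge0$ on $\R^d$, bounded away from $0$ outside $B_1$.
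We denote its zero set by $F$.
\item A set $A$, either finite or a finite union of circles, with its uniform probability
$\mathrm d\alpha$.
\item Orthonormal vectors $e=e_\alpha$, $e'=e'_\alpha$ and functions $h_\alpha$ on $\R^d$,
smooth in $(\alpha,x)$.
\end{itemize}
With $\pi_\alpha(x)=\frac12\bigl[(e\cdot x)^2-(e'\cdot x)^2\bigr]$, we require
\begin{equation}\label{profile}
\begin{gathered}
\int\pi_\alpha\d\alpha=\int h_\alpha\d\alpha=0,\qquad\partial_e^2h_\alpha=\varrho,\\
|h_\alpha|+(1+|x|)\,|\partial_eh_\alpha|\le C(1+|x|)^2 .
\end{gathered}
\end{equation}
\end{definition}

Given a profile, set
\[
\omega_\alpha=\Theta_T(h_\alpha-\pi_\alpha),\qquad q_\alpha=1+\partial_e^2\omega_\alpha,\qquad
\varrho_1=\Theta_T\varrho+1-\Theta_T .
\]
Then $q_\alpha=\varrho_1=\varrho$ on $B_7$, and \eqref{profile} gives
$|q_\alpha/\varrho_1-1|\le C/T$ elsewhere. We fix $T$ so that $C/T\le\eta/10$. From now on
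$\eps>0$ is small, and constants do not depend on $\eps$ unless we say so. Define
\[
\varphi^0_\alpha=\tfrac12|x|^2-(1-\eps)\pi_\alpha+\eps\omega_\alpha .
\]
On $B_7$ this equals $\frac12|x|^2-\pi_\alpha+\eps h_\alpha$. The matrix $I-D^2\pi_\alpha$ is
orthogonally conjugate to $\Pi$, with kernel $\R e$. Therefore
\begin{equation}\label{firstorder}
\int\varphi^0_\alpha\d\alpha=\tfrac12|x|^2,\qquad
\det D^2\varphi^0_\alpha=2\eps q_\alpha+O(\eps^2).
\end{equation}
The error $O(\eps^2)$ is harmless outside $B_1$, but not near $F$. The next statement says
that it is enough to remove it there.

\begin{proposition}\label{glue}
Let $C_0$ be given and let $\eps$ be small enough. Let $(\alpha,z)$ be a random pair, where
$\alpha$ has law $\mathrm d\alpha$ and $z\in C^2(\overline B_2)$ is smooth outside $F$. Assume:
\begin{enumerate}
\item[(i)] $\|z\|_{C^2}\le C_0\eps^{3/2}$;
\item[(ii)] $\E z=-U$, where $U\ge0$ vanishes outside $F$;
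\item[(iii)] $\det D^2(\varphi^0_\alpha+z)=2\eps\varrho\,(1+\gamma)$ on $B_1$, where $\gamma$ is
continuous, vanishes on $F$, and satisfies $|\gamma|\le C_0\eps$.
\end{enumerate}
Then there exist a ball $B$, a probability density $\rhob\in C^\infty(\overline B)$ with zero
set $F$ and proportional to $\varrho$ on $B_2$, and a random convex function $\Phi$, with the
following properties. One has $\Phi=\varphi^0_\alpha+z$ on $B_1$ and
$\E\Phi=|x|^2/2-U$. The measure $\nu=\nabla\Phi_\#\rhob$ belongs to $\cQ_\eta(B)$, and $\rhob$
is the barycenter of its law. For a deterministic constant $c_0$,
\begin{equation}\label{nuformula}
\nu\circ\nabla\Phi=\frac{c_0}{1+\gamma}\quad\text{on }B_1 .
\end{equation}
Finally, $\nabla\Phi$ is a smooth diffeomorphism from $\R^d\setminus F$ onto
$\R^d\setminus\nabla\Phi(F)$, the density $\nu$ is smooth on
$\overline B\setminus\nabla\Phi(F)$, and its $C^k$ norm on
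$\overline B\setminus\nabla\Phi(B_1)$ is bounded in terms of $\eps$ and $\|z\|_{C^{k+2}}$.
\end{proposition}

\begin{proof}
Let $T'\ge2T$, to be chosen after $\eps$, and put
\[
\Phi=\tfrac12|x|^2-(1-\eps)\Theta_{T'}\pi_\alpha+\eps\omega_\alpha+\chi z,\qquad
\varrho_2=1-(1-\eps)^2\Theta_{T'}^2 .
\]
Let $B=B_R$ with $R=2e^{2T'}$, and let $\rhob=Z^{-1}\varrho_1\varrho_2$ on $\overline B$, where
$Z$ normalizes the mass. We have $\Phi=|x|^2/2$ outside $B_{R/2}$, and
$\E\Phi=|x|^2/2-U$ by \eqref{profile} and (ii).

Consider $G=\det D^2\Phi/(\varrho_1\varrho_2)$ outside $F$. On $B_{e^{2T}}$ we have
$\varrho_2=2\eps-\eps^2$. Thus $G=2(1+\gamma)/(2-\eps)$ on $B_1\setminus F$. On
$B_{e^{2T}}\setminus B_1$, (i) and \eqref{firstorder} give $|G-1|\le\eta/10+C\eps^{1/2}$. Outside
$B_{e^{2T}}$,
\[
D^2\Phi=I-(1-\eps)\Theta_{T'}D^2\pi_\alpha+O(1/T'),
\]
so $D^2\Phi\ge(\eps-C/T')I$ and $G=1+O(1/(\eps T'))$. Taking $\eps$ small and then $T'$ large,
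we get $|G-1|\le\eta/5$ everywhere outside $F$. By \eqref{sign}, $\Phi$ is convex and
$D^2\Phi>0$ outside $F$. On $\R^d\setminus B_1$ the Hessian has a positive deterministic lower bound.

The map $\nabla\Phi$ is proper and onto, and its fibers are convex. A point where $D^2\Phi>0$
is isolated in its fiber, hence alone in it. It follows that $\nabla\Phi$ is a diffeomorphism
from $\R^d\setminus F$ onto $\R^d\setminus\nabla\Phi(F)$, and that it maps $\overline B$ onto itself. The
set $\nabla\Phi(F)$ is Lebesgue negligible, because $\det D^2\Phi=0$ on $F$. Hence $\nu$ has the
density given by $\nu\circ\nabla\Phi=1/(ZG)$. This density extends continuously to
$\nabla\Phi(F)$ by the constant $c_0=(2-\eps)/(2Z)$. This proves \eqref{nuformula} and the
regularity claims. Since $\nu$ has mass one and $|G-1|\le\eta/5$, we have $\nu\in\cQ_\eta(B)$.
Lemma~\ref{criterion} concludes the proof.
\end{proof}

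\section{Finitely many measures}\label{sec-finite}

In this section we prove Theorem~\ref{thm-finite}. Write $x=(x_0,x_1,\dots,x_N)$, with
$x_0\in\R^p$ and $x_1,\dots,x_N\in\R$. After a dilation, the prescribed zero set is
$F=F_0\times[-r,r]^N\subset B_1$.

\subsection{A finite expansion}

Choose smooth functions $\zeta_j(x_j)\ge0$, $0\le j\le N$, each equal to $1$ outside a compact
set. We ask that $\zeta_0$ have zero set $F_0$, and that for $j\ge1$ the function $\zeta_j$ be
nondecreasing in $|x_j|$, with zero set $[-r,r]$. Put
\[
\rho_j=e^{-1/\zeta_j},\qquad\varrho(x)=\sum_{j=0}^N\rho_j(x_j).
\]
For $t\in\R$, let $\cO^t$ be the space of smooth functions $f$ on $B_3\setminus F$ such that
$|D^lf|\le C_{l,t'}\,\varrho^{t'}$ for all $l\ge0$ and all $t'<t$. When $t>0$, such functions
extend smoothly by zero to $F$. These spaces are stable under differentiation, and
$\cO^t\cO^{t'}\subset\cO^{t+t'}$. Moreover $\rho_j\in\cO^1$ and $1/\varrho\in\cO^{-1}$.

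For $1\le i\le N$, let $\partial_i^{-2}$ denote two integrations in $x_i$ starting from $0$.
Since $\varrho$ is nondecreasing in $|x_i|$, this operator preserves $\cO^t$ for $t>0$.

Let $\cO^t_q$ be the space of finite sums of elements of $\cO^t$, each of which depends only on
$x_0$ and on at most $q$ of the variables $x_1,\dots,x_N$.

\begin{lemma}\label{absorb}
Let $t>0$, $q+1<N$, and $f_1,\dots,f_N\in\cO^t_q$. There exist
$h_1,\dots,h_N\in\cO^t_{q+1}$ with $\partial_i^2h_i=f_i$ and $\sum_ih_i=0$.
\end{lemma}

\begin{proof}
The function $\sum_i\partial_i^{-2}f_i$ belongs to $\cO^t_{q+1}$, so each of its terms omits one
of $x_1,\dots,x_N$. Grouping the terms accordingly, write it as $\sum_ig_i$, where
$g_i\in\cO^t_{q+1}$ does not depend on $x_i$. Take $h_i=\partial_i^{-2}f_i-g_i$.
\end{proof}

Let $A=\{1,\dots,N\}$ and $\pi_i=\frac12(x_i^2-x_{i+1}^2)$, with indices modulo $N$. Apply the
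construction of the lemma to $f_i=\varrho\in\cO^1_1$, and call the result
$h_i^{(1)}\in\cO^1_2$. These functions are defined on all of $\R^d$. We have
$|\partial_l^{-2}\rho_j|\le Cx_l^2$ and $|\partial_ih_i^{(1)}|\le C|x_i|$, so \eqref{profile}
holds, and we have a profile.

We now construct $h_i^{(t)}\in\cO^t_{3t-1}$ for $2\le t\le k+1$. The determinant
\begin{equation}\label{expansion}
\det\Bigl(I-D^2\pi_i+\sum_t\eps^tD^2h_i^{(t)}\Bigr)
\end{equation}
is a polynomial in $\eps$ without constant term. Its coefficient of $\eps^t$ is
$2\partial_i^2h_i^{(t)}+E_i^{(t)}$. Here $E_i^{(t)}$ is a linear combination of products of
second derivatives of $h_i^{(t_1)},\dots,h_i^{(t_l)}$, with $l\ge2$ and $t_1+\dots+t_l=t$. By
induction, $E_i^{(t)}\in\cO^t_{3t-2}$. Since $3t-1<N$ for $t\le k+1$, Lemma~\ref{absorb} provides
$h_i^{(t)}$ with
\[
2\partial_i^2h_i^{(t)}=-E_i^{(t)},\qquad\sum_ih_i^{(t)}=0 .
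\]

Set $z_i=\sum_{t=2}^{k+1}\eps^th_i^{(t)}$, so that $z_i=O(\eps^2)$ and $\sum_iz_i=0$. The
coefficients of \eqref{expansion} of order $t\ge k+2$ belong to $\cO^{k+2}$. Hence, on $B_1$,
\[
\det D^2(\varphi_i^0+z_i)=2\eps\varrho\,(1+\gamma_i),\qquad\gamma_i\in\cO^{k+1},\quad
|\gamma_i|\le C\eps .
\]
Proposition~\ref{glue} applies with $U=0$. It gives $\nu_1,\dots,\nu_N\in\cQ_\eta(B)$ whose
barycenter is smooth and has zero set $F$.

\subsection{Regularity of the densities}

Fix $\eps$ and $i$, and drop the index $i$. It remains to study $\nu$ near $\nabla\Phi(F)$. In
the variable $y=\nabla\Phi(x)$, differentiation is given by
\begin{equation}\label{Dy}
D_y=\frac{\cof D^2\Phi}{\det D^2\Phi}\,\nabla .
\end{equation}
Over $B_1$, this operator maps $\cO^t$ to $\cO^{t-1}$. By \eqref{nuformula},
$D_y^l(\nu-c_0)\in\cO^{k+1-l}$. Thus $\nu-c_0$ and its derivatives up to order $k$ tend to zero
at the closed set $\nabla\Phi(F)$. Therefore $\nu\in C^k$, and $u=D_y^k(\nu-c_0)$ belongs to
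$\cO^1$.

Regard $u$ and $\varrho$ as functions of $y$, on a small ball centered on $\nabla\Phi(F)$. For
every small $\tau>0$,
\[
|u|\le C\varrho^{1-\tau},\qquad|D_yu|+|D_y\varrho|\le C\varrho^{-\tau}.
\]
So $\varrho^{1+\tau}$ is Lipschitz in $y$, say with constant $L_0$. If
$\varrho^{1+\tau}(y)\le2L_0|y-y'|$, we use the first bound at $y$ and at $y'$. Otherwise
$\varrho^{1+\tau}\ge L_0|y-y'|$ on the segment $[y,y']$, and we use the second. In both cases
$|u(y)-u(y')|\le C|y-y'|^{(1-\tau)/(1+\tau)}$. Hence $\nu\in C^{k,\beta}$ for all $\beta<1$.

For the last assertion of the theorem, take $d=N=3$ and $\varrho=\sum_{j=1}^3\rho_j(x_j)$, where
$\zeta_j$ now has zero set $F_j$. Define $h_i^{(1)}$ by the same formulas and take $z_i=0$. Each
$h_i^{(1)}$ is a linear combination of the functions $\partial_j^{-2}\rho_j$ and
$x_l^2\rho_j(x_j)$. The second derivatives of these functions belong to $\cO^1$, with no
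monotonicity assumption on $\zeta_j$. Thus $\gamma_i\in\cO^1$, and the rest of the argument is
unchanged. \qed

\section{Arbitrary zero sets}\label{sec-general}

We turn to Theorem~\ref{thm-general}. After a dilation, $\zeta=1$ outside $B_1$. Fix the integers
\[
J=2d+6,\qquad m=2kJ+k+2,\qquad n=m+d+1 .
\]
Fix also $S\ge2n+3$, large in terms of $n$ and $d$ as required in Lemma~\ref{superpose}.

\subsection{Exact degenerate potentials}

Let $\varrho=\zeta^J$ and $b=1-\varrho$, so that $b$ is smooth and supported in $\overline B_1$.
Let $A=\{2,\dots,d\}\times\R/2\pi\mathbb Z$. For $\alpha=(j,\vartheta)$ put
\[
e=\cos\vartheta\,e_1+\sin\vartheta\,e_j,\qquad e'=-\sin\vartheta\,e_1+\cos\vartheta\,e_j,
\]
\[
g_\alpha(x)=\frac12\int_\R|t|\,b(x+te)\d t-\frac1{2\pi}\int_{\R^2}b(x+t_1e_1+t_2e_j)\d t_1\d t_2 .
\]
Then $\partial_e^2g_\alpha=b$, $|g_\alpha|\le C(1+|x|)$ and $|\partial_eg_\alpha|\le C$. In polar
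coordinates one sees that $g_\alpha$ has zero mean in $\vartheta$, and so does $\pi_\alpha$. Hence
$h_\alpha=\pi_\alpha-g_\alpha$ defines a profile.

For each $\alpha$ we use orthonormal coordinates, smooth in $\vartheta$, whose first two axes are
$e$ and $e'$. In these coordinates we extend $\omega_\alpha$ periodically, with a fixed period
$L\ge3e^{2T}$. Then $D^2\varphi^0_\alpha=M+D^2(\eps\omega_\alpha)$, where
$M=\diag(\eps,2-\eps,1,\dots,1)$. This is the setting of Proposition~\ref{MA}. Only the values
of the resulting functions in $B_7$ will matter in the end.

Apply Proposition~\ref{MA} with $g=\eps\omega_\alpha$, $f=2\eps q_\alpha$ and $s=4(S+d+1)$. The
data are $O(\eps)$ in every norm, $f\ge\eps$ outside $B_1$, and the residual is $O(\eps^2)$ by
\eqref{firstorder}. We obtain $v_\alpha$ with $\|v_\alpha\|_\infty\le C\eps^2$ and
$\|v_\alpha\|_{H^s}\le C\eps$. Interpolation and the Sobolev embedding give
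\begin{equation}\label{vbase}
\|v_\alpha\|_{C^S}\le C\eps^{7/4}\quad\text{jointly in $x$ and $\vartheta$.}
\end{equation}
The function $\varphi_\alpha=\varphi^0_\alpha+v_\alpha$ is convex, and it is smooth outside $F$.
Its determinant $f_\alpha=\det D^2\varphi_\alpha$ satisfies
\begin{equation}\label{fbase}
f_\alpha=2\eps\zeta^J\ \text{on }B_1,\qquad f_\alpha\ge\eps/2\ \text{outside }B_1,\qquad
\|f_\alpha\|_{C^S}\le C\eps .
\end{equation}
These potentials have the right determinant. Their average, however, is wrong by
$\int v_\alpha\d\alpha$.

\subsection{Oscillating potentials}

For $2\le j\le d$ and $\xi\in\R^d$ with $(\xi_1,\xi_j)\ne0$, let $\alpha_j(\xi)=(j,\vartheta)$ be
the parameter for which $e'$ is the direction of $\xi_1e_1+\xi_je_j$. Then $e\cdot\xi=0$. With
$\alpha=\alpha_j(\xi)$, the vector $\xi^*=\xi-\frac12(\xi\cdot e')e'$ solves
$(I-D^2\pi_\alpha)\xi^*=\xi$. Define the phase
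\begin{equation}\label{phase}
\phi_j(x,\xi)=\xi^*\cdot\nabla\varphi_\alpha(x)
=x\cdot\xi+\xi^*\cdot\nabla(\eps h_\alpha+v_\alpha)(x),\qquad x\in B_7 .
\end{equation}

Let $\mathcal I$ be the set of triples $\iota=(j,\xi,\sigma)$, with $(j,\xi)$ as above and
$\sigma\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$. For such a triple put
\[
\begin{gathered}
\alpha(\iota)=\alpha_j(\xi),\qquad\Lambda=3+|\xi|,\qquad\delta_\iota=\eps^{3/2}\Lambda^{-m},\\
w_\iota(x)=\chi(x/2)\cos(\phi_j(x,\xi)+\sigma).
\end{gathered}
\]
We give $\mathcal I$ the probability $\mathrm d\iota$ that is uniform in $(j,\sigma)$ and
proportional to $\Lambda^{-d-1}\mathrm d\xi$. By rotation invariance, $\alpha(\iota)$ has law
$\mathrm d\alpha$.

\begin{lemma}\label{corrector}
For small $\eps$ and every $\iota\in\mathcal I$ there is a convex function
\[
\varphi_\iota=\varphi_{\alpha(\iota)}+\delta_\iota w_\iota+v_\iota,
\]
smooth outside $F$ and depending continuously on $\iota$ in $H^n(B_2)$, with the following
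properties. First, $\|v_\iota\|_{H^n(B_2)}\le C\eps^{7/4}$. Second,
$\det D^2\varphi_\iota=2\eps\zeta^J(1+\gamma_\iota)$ on $B_1$, where
\begin{equation}\label{gamma}
\gamma_\iota=0\ \text{on }\{\zeta\le1/\Lambda\},\qquad
\|\gamma_\iota\|_{C^k(B_1)}\le C\delta_\iota\Lambda^{k+2}.
\end{equation}
The constants do not depend on $\iota$.
\end{lemma}

\begin{proof}
We drop the index $\iota$. We have $\|w\|_{C^l}\le C\Lambda^l$ for $l\le S-1$. Let
$\mathcal Lw=\cof D^2\varphi_\alpha:D^2w$. On $B_1$ we have $w=W(\nabla\varphi_\alpha)$, where
$W(y)=\cos(\xi^*\cdot y+\sigma)$. The identities $X\cof X=(\det X)I$ and
$\mathcal L(\partial_l\varphi_\alpha)=\partial_lf_\alpha$ then give
\begin{equation}\label{Lw}
\mathcal Lw=f_\alpha\,D^2\varphi_\alpha:D^2W(\nabla\varphi_\alpha)
+\nabla f_\alpha\cdot\nabla W(\nabla\varphi_\alpha)\quad\text{on }B_1 .
\end{equation}
So $\mathcal Lw$ is very small near $F$, which is the reason for our choice of phase. Define
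\[
\gamma=\delta\,\kappa(\Lambda\zeta)\,\mathcal Lw/f_\alpha,\qquad f=f_\alpha(1+\gamma).
\]
On $B_1$ we have $\nabla f_\alpha/f_\alpha=J\nabla\zeta/\zeta$, and
$\|\kappa(\Lambda\zeta)/\zeta\|_{C^l}\le C\Lambda^{l+1}$. Thus \eqref{Lw} implies \eqref{gamma}.
Outside $B_1$, $|\gamma|\le C\delta\Lambda^2/\eps\le C\eps^{1/2}$. It follows that $f\ge0$
everywhere and $f\ge\eps/4$ outside $B_1$.

Apply Proposition~\ref{MA} with this $f$, with $g=\eps\omega_\alpha+v_\alpha+\delta w$, and with
$s=2n$. The data satisfy $\cN_l\le C(\eps+\delta\Lambda^{l+2})$ for $l\le2n$. In particular
$\cN_{d+5}\le C\eps$. The residual is
\[
r=\det D^2(\varphi_\alpha+\delta w)-f
=\delta\,\bigl(1-\kappa(\Lambda\zeta)\bigr)\mathcal Lw+O(\delta^2\Lambda^4).
\]
The first term is supported in $\{\zeta\le2/\Lambda\}\subset B_1$. There, \eqref{fbase} and
\eqref{Lw} give $|\mathcal Lw|\le C\eps\Lambda^{2-J}$. Since $m\ge J+2$, we get
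$\|r\|_\infty\le C\delta\eps\Lambda^{2-J}$. The proposition therefore applies for small $\eps$,
uniformly in $\iota$. It gives $v$ with
\[
\|v\|_\infty\le C\eps^{5/2}\Lambda^{2-J-m},\qquad\|v\|_{H^{2n}}\le C\eps\Lambda^{2n+2-m}.
\]
By interpolation, $\|v\|_{H^n}\le C\eps^{7/4}\Lambda^{n-m+2-J/2}$. The last exponent vanishes by
the choice of $J$ and $n$. Smoothness outside $F$ and continuity in $\iota$ also follow from
Proposition~\ref{MA}.
\end{proof}

\subsection{Superposition}

The functions $w_\iota$ are plane waves with slightly bent fronts. They still generate all
smooth functions.

\begin{lemma}\label{superpose}
For small $\eps$ and every real $u\in H^n(B_2)$, there is a measurable function $c$ on
$\mathcal I$ such that
\[
u=\int c(\iota)\,\delta_\iota w_\iota\d\iota\ \text{ on }B_2,\qquad
0\le c\le C\eps^{-3/2}\|u\|_{H^n(B_2)} .
\]
\end{lemma}

\begin{proof}
We use the Sobolev boundedness of pseudodifferential operators of order zero
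\cite[Chapters~2 and~3]{Kum}, in the following form. There is $S_1=S_1(n,d)$ such that, if
$|\partial_{x,z}^\mu\partial_\xi^{\mu'}a(x,z,\xi)|\le(1+|\xi|)^{-|\mu'|}$ for
$|\mu|+|\mu'|\le S_1$, then the operator
\[
g\mapsto(2\pi)^{-d}\iint e^{\mathrm i(x-z)\cdot\xi}a(x,z,\xi)g(z)\d z\d\xi
\]
has norm at most $C(n,d)$ on $H^n(\R^d)$. We require $S\ge S_1+3$.

Take a smooth partition of unity $1=\psi_0+\sum_{j=2}^d\psi_j$ in $\xi$. Here $\psi_0$ has
compact support. For $j\ge2$, $\psi_j$ is homogeneous of degree zero for $|\xi|\ge2$, and is
supported in $\{|\xi|\ge1,\ |(\xi_1,\xi_j)|\ge|\xi|/(2\sqrt d)\}$. Put $\phi_0=\phi_2$. For $g$
supported in $\overline B_4$ and $x\in B_4$, define
\[
\cK_jg(x)=(2\pi)^{-d}\iint e^{\mathrm i(\phi_j(x,\xi)-\phi_j(z,\xi))}\psi_j(\xi)g(z)\d z\d\xi .
\]
We claim that
\begin{equation}\label{closeid}
\|\cK_jg-\psi_j(D)g\|_{H^n(B_4)}\le C\eps\|g\|_{H^n}.
\end{equation}
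For $j=0$ this follows directly from \eqref{phase}, since $\xi$ stays bounded.

For $j\ge2$, multiply $\phi_j-x\cdot\xi$ by cutoffs in $x$ and $\xi$ that equal one on
$B_4\times\supp\psi_j$. By \eqref{vbase} and \eqref{phase}, this extends $\phi_j$ to
$\R^d\times\R^d$ with
\[
|\partial_x^\mu\partial_\xi^{\mu'}(\phi_j-x\cdot\xi)|\le C\eps(1+|\xi|)^{1-|\mu'|},\qquad
|\mu|+|\mu'|\le S-1 .
\]
Following Kuranishi, write $\phi_j(x,\xi)-\phi_j(z,\xi)=(x-z)\cdot\Xi$, where
$\Xi=\int_0^1\nabla_x\phi_j(z+t(x-z),\xi)\d t$. Since $\partial_\xi\Xi=I+O(\eps)$, the map
$\xi\mapsto\Xi$ is a diffeomorphism of $\R^d$. After this change of variables, $\cK_j$ has the
amplitude $\psi_j(\xi)\,|\det\partial_\Xi\xi|$. It differs from $\psi_j(\Xi)$ by $C\eps$ times an
amplitude satisfying the bounds above. This proves \eqref{closeid}.

Let $\cK=\sum_j\cK_j$. By \eqref{closeid}, the map $g\mapsto g+\chi(\cdot/2)(\cK g-g)$ is
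invertible on the space of $H^n$ functions supported in $\overline B_4$, with inverse of norm at
most $2$. Extend $u$ to an element of this space. We obtain $g$ with
$\|g\|_{H^n}\le C\|u\|_{H^n(B_2)}$ and $u=\cK g$ on $B_2$.

We have $|\nabla_z\phi_j|\ge|\xi|/2$, so $n$ integrations by parts give
\[
\Bigl|\int e^{-\mathrm i\phi_j(z,\xi)}g(z)\d z\Bigr|\le C\Lambda^{-n}\|g\|_{H^n}.
\]
Hence $u=\sum_{j=2}^d\int c_j(\xi)e^{\mathrm i\phi_j(\cdot,\xi)}\d\xi$ on $B_2$, with
$|c_j|\le C\Lambda^{-n}\|u\|_{H^n(B_2)}$. Take real parts, and use the four values of $\sigma$ to
make all coefficients nonnegative. The lemma follows, since $\delta_\iota\d\iota$ is a constant
multiple of $\eps^{3/2}\Lambda^{-n}\d\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general}}

\textbf{Step 1: repairing the average.}
On $B_2$, let $u_0=-\eps^2U_0-\int v_\alpha\d\alpha$. By \eqref{vbase},
$\|u_0\|_{H^n}\le C\eps^{7/4}$. Given $u_l$, let $c^{(l)}$ be the function provided by
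Lemma~\ref{superpose}, and put $u_{l+1}=-\int c^{(l)}(\iota)\,v_\iota\d\iota$. Then
\[
\int c^{(l)}(\iota)\,(\varphi_\iota-\varphi_{\alpha(\iota)})\d\iota=u_l-u_{l+1},\qquad
\|u_{l+1}\|_{H^n}\le C\eps^{1/4}\|u_l\|_{H^n},
\]
the inequality coming from Lemma~\ref{corrector}. For small $\eps$, the sum $c=\sum_lc^{(l)}$
converges and satisfies $0\le c\le C\eps^{1/4}\le1$. Summing over $l$,
\begin{equation}\label{repaired}
\int c(\iota)\,(\varphi_\iota-\varphi_{\alpha(\iota)})\d\iota=u_0\quad\text{on }B_2 .
\end{equation}

\textbf{Step 2: the measure $P$.}
Draw $\iota$ with law $\mathrm d\iota$ and set $\alpha=\alpha(\iota)$. Let
$\varphi=\varphi_\iota$ with probability $c(\iota)$, and $\varphi=\varphi_\alpha$ otherwise. Put
$z=\varphi-\varphi^0_\alpha$. By \eqref{repaired}, $\E z=-\eps^2U_0$ on $B_2$. By \eqref{vbase} and
Lemma~\ref{corrector},
\[
\|z\|_{C^{k+2}(\overline B_2)}\le C\eps^{3/2}.
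\]
Condition (iii) of Proposition~\ref{glue} holds with $\gamma=\gamma_\iota$ in the first case and
$\gamma=0$ in the second. We now fix $\eps$ small enough for all of the above, and let $P$ be the
law of the density $\nu$ given by that proposition. Its barycenter and its potentials are as
stated in the theorem.

\textbf{Step 3: regularity of the densities.}
The set $\nabla\Phi(\{\zeta\ge1/\Lambda\})$ is closed and disjoint from $\nabla\Phi(F)$. On its
complement, $\nu=c_0$ by \eqref{nuformula} and \eqref{gamma}. Since $\nu$ is smooth outside
$\nabla\Phi(F)$, we get $\nu\in C^\infty(\overline B)$.

Outside $\nabla\Phi(B_1)$, the uniform $C^k$ bound is part of Proposition~\ref{glue}. On
$B_1\cap\{\zeta\ge1/\Lambda\}$ we have $\det D^2\Phi\ge\eps\Lambda^{-J}$, and $\Phi$ is bounded in
$C^{k+2}$. Applying \eqref{Dy} $l$ times to \eqref{nuformula} produces at most $2l-1$ factors
$1/\det D^2\Phi$. Hence, for $1\le l\le k$,
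\[
|D_y^l\nu|\le C_\eps\,\Lambda^{2kJ}\|\gamma\|_{C^k(B_1)}\le C_\eps\,\Lambda^{2kJ+k+2-m}=C_\eps .
\]
This bound does not depend on $\iota$, and the proof is complete. \qed

\subsection{Empirical barycenters}

\begin{proof}[Proof of Corollary~\ref{cor-support}]
Apply Theorem~\ref{thm-general} with $F=\overline B_2\setminus\operatorname{int}K$, and with $U_0$
positive exactly on the interior of $F$. Then
$\supp\rhob=\overline B\setminus\operatorname{int}F=\overline B\cap\{U_0=0\}$, and this set meets
$B_2$ in $K$.

Let $\cQ$ be the closure in $C(\overline B)$ of the family appearing in the theorem. It is a
compact subset of $\cQ_\eta(B)$. For $\nu\in\cQ$ and a probability measure $\mu$ on $\overline B$,
the Brenier potential $\psi$ from $\nu$ to $\mu$ is unique on $\overline B$ once we impose
$\psi(0)=0$. Put $\Phi_\mu^\nu(x)=\max_{y\in\overline B}(x\cdot y-\psi(y))$. By uniqueness and the
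Arzel\`a--Ascoli theorem, the map $(\mu,\nu)\mapsto\Phi^\nu_\mu\in C(\overline B)$ is continuous on a
compact set. For $\mu=\rhob$, it gives the potentials constructed above, up to additive constants.

Let $P_N$ be the empirical measure of the sample and $\rhob_N$ its barycenter. Almost surely,
$P_N\to P$ and $\rhob_N\to\rhob$ narrowly \cite{LL}. Therefore
\[
U_N=\tfrac12|x|^2-\int\Phi^\nu_{\rhob_N}\d P_N(\nu)
\]
converges uniformly on $\overline B$ to $c_2U_0$ plus a constant. By
\cite[Proposition~3.8]{AC}, $U_N$ attains its minimum over $\overline B$ at every point of
$\supp\rhob_N$. So $\supp\rhob_N$ eventually lies in any given neighborhood of $\supp\rhob$.
Conversely, by narrow convergence, it eventually meets every open set that meets $\supp\rhob$.
This is Hausdorff convergence. For the last claim, let $K$ be a union of many disjoint balls.
\end{proof}

\appendix
\section{A degenerate Monge--Amp\`ere equation}

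Let $\T=\R^d/L\mathbb Z^d$ with $L\ge10$, and regard $B_2$ as a subset of $\T$. Here $\kappa$
stands for the function $\kappa(|x|)$, extended by $1$ outside $B_2$. All functions depend on
$x\in\T$ and on a parameter $\vartheta\in\R/2\pi\mathbb Z$. The symbols $\nabla$ and $D^2$ refer to
$x$, while norms and integrals involve both variables. Let $s_0=d+5$, so that $H^{s_0}$ embeds
compactly in $C^4$. For a constant symmetric matrix $M$ and functions $g$ and $f$, put
\[
\cN_l=|M-\Pi|+\|g\|_{C^{l+2}}+\|f\|_{C^l},\qquad r=\det(M+D^2g)-f .
\]

\begin{proposition}\label{MA}
For each integer $s\ge s_0$ there are $c_s,C_s>0$, depending also on $d$ and $L$, with the
following property. Suppose that $g\in C^{s+2}$, that $f\in C^s$ is nonnegative and is positive
outside $B_1$, and that
\[
\cN_{s_0}\le c_s,\qquad\|r\|_\infty\le c_s\inf_{x\notin B_1}f .
\]
Then there is $v\in H^s$ such that
\begin{gather}
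M+D^2(g+v)\ge0,\qquad\det\bigl(M+D^2(g+v)\bigr)=f+\kappa v,\label{MAeq}\\
\|v\|_\infty\le C_s\|r\|_\infty,\qquad\|v\|_{H^s}\le C_s\cN_s .\label{MAest}
\end{gather}
The function $v$ is smooth in $x$ on every open set where $f$ and $g$ are smooth and $f>0$. It
depends continuously on the data, in $H^{s-1}$, as long as $\cN_s$ stays bounded. It does not
depend on $\vartheta$ if the data do not.
\end{proposition}

\begin{proof}
By mollification and compactness it is enough to prove existence, with \eqref{MAest}, for smooth
data. If $r=0$, take $v=0$ and use \eqref{sign}. Otherwise, for $\lambda\in[0,1)$ put
\[
\begin{gathered}
M_\lambda=M+(1-\lambda)\|r\|_\infty\,e_1\otimes e_1,\\
f_\lambda=f+(1-\lambda)\bigl(r+\|r\|_\infty\cof(M+D^2g)_{11}\bigr).
\end{gathered}
\]
The cofactor is close to $2$, so $f_\lambda\ge f+(1-\lambda)\|r\|_\infty/2$. The determinant is
affine in the $(1,1)$ entry, so $\det(M_\lambda+D^2g)-f_\lambda=\lambda r$. The usual composition
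estimates give $\|f_\lambda\|_{C^l}\le C\cN_l$.

We fix a small $c'$ depending on $s$, and then take $c_s$ much smaller than $c'$. In Steps 1
and 2, $v$ is a smooth solution of \eqref{MAeq} with data $(M_\lambda,g,f_\lambda)$, such that
$u=g+v$ satisfies $\|u\|_{C^4}\le c'$. We write $X=M_\lambda+D^2u\ge0$.

\textbf{Step 1: uniform bound.}
Choose a smooth $b\ge1$ on $\T$ with $\partial_1^2b=-1$ on $B_2$. After adding a large constant
to $b$, we have
\begin{equation}\label{barrier}
a:D^2b-\kappa b\le-1\quad\text{for all symmetric $a$ close enough to }2e_1\otimes e_1 .
\end{equation}
Let $X_0=M_\lambda+D^2g$, and suppose that $t=\max(v/b)$ is positive. Note that $t\le2c'$. At a
maximum point, $0\le X\le X_0+tD^2b$. Hence
\[
f_\lambda+t\kappa b=\det X\le\det(X_0+tD^2b)=f_\lambda+\lambda r+t\,a:D^2b,
\]
where $a$ is an average of cofactors of matrices close to $\Pi$. By \eqref{barrier},
$t\le\|r\|_\infty$.

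If $t=\max(-v/b)$ is positive, then at a maximum point $X\ge X_0-tD^2b$. This implies
$\det X\ge\det(X_0-tD^2b)$: either the right-hand side is nonpositive, or the matrix is positive
definite by \eqref{sign}. We conclude in the same way. Thus $\|v\|_\infty\le C\|r\|_\infty$.

For small $c_s$ this gives $\kappa|v|\le f/2$. In particular
\begin{equation}\label{elliptic}
\det X\ge f/2+(1-\lambda)\|r\|_\infty/2 .
\end{equation}

\textbf{Step 2: Sobolev bounds.}
The matrix $a=\cof X$ is nonnegative, divergence free in $x$, and close to $2e_1\otimes e_1$. We
first claim that every smooth $V$ satisfies
\begin{equation}\label{poincare}
\int V^2\le C\int\bigl(a\nabla V\cdot\nabla V+\kappa V^2\bigr).
\end{equation}
Indeed, the vector field $\tau=ae_1$ is divergence free, and
$(\tau\cdot\nabla V)^2\le a_{11}\,a\nabla V\cdot\nabla V$. The function $\tilde b=-\partial_1b$
satisfies $\tau\cdot\nabla\tilde b\ge1-C\kappa$. The claim follows from the identity
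$\int(\tau\cdot\nabla\tilde b)V^2=-2\int\tilde b\,V\,\tau\cdot\nabla V$ and the Cauchy--Schwarz
inequality.

Let $s_0\le l\le s$, and let $\partial$ be one of $\partial_1,\dots,\partial_d,\partial_\vartheta$.
Put $W=\partial^{l-1}u$ and $V=\partial W$. By the chain rule,
\[
\partial^l\det X=a:D^2V+l\,\partial a:D^2W+\mathcal R .
\]
Here $\mathcal R$ is a sum of products, with bounded coefficients, of at least two factors
$\partial^iX$. The orders $i$ lie between $1$ and $l-2$ and add up to $l$. Apply the
Gagliardo--Nirenberg product estimate to $\partial^2X$ when there are two factors, and to
$\partial X$ when there are more. This gives $\|\mathcal R\|_{L^2}\le Cc'\|u\|_{H^l}$.

The middle term has one derivative too many. Since $\partial a$ is symmetric and divergence free,
two integrations by parts remove it:
\[
\int V\,\partial a:D^2W=-\int\partial a\,\nabla W\cdot\partial\nabla W
=\frac12\int\partial^2a\,\nabla W\cdot\nabla W .
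\]
The last integral is at most $Cc'\|u\|_{H^l}^2$ in absolute value.

Now apply $\partial^l$ to the equation $\det X-\kappa u=f_\lambda-\kappa g$, multiply by $-V$, and
integrate. We get
\[
\int\bigl(a\nabla V\cdot\nabla V+\kappa V^2\bigr)
\le Cc'\|u\|_{H^l}^2+C\|u\|_{H^l}\bigl(\cN_l+\|u\|_{H^{l-1}}\bigr).
\]
Use \eqref{poincare} and sum over the choices of $\partial$. On a torus, the pure derivatives of
order $l$ and the $L^2$ norm control the $H^l$ norm. For small $c'$, interpolation and Step 1 then
give
\begin{equation}\label{Hl}
\|u\|_{H^l}\le C(\cN_l+\|u\|_{L^2})\le C\cN_l .
\end{equation}

\textbf{Step 3: existence.}
At $\lambda=0$, the function $v=0$ is a solution. For $\lambda<1$, the equation is uniformly
elliptic in $x$ by \eqref{elliptic}. Its linearization $a:D^2-\kappa$ is invertible on H\"older
spaces, by the maximum principle and the Fredholm alternative. The implicit function theorem thus
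continues a solution locally in $\lambda$, smoothly in $\vartheta$.

Estimate \eqref{Hl} with $l=s_0$ gives $\|u\|_{C^4}\le Cc_s\le c'/2$, so the continued solutions
stay in the class of Steps 1 and 2. The same estimate and Schauder theory allow us to pass to
limits at any $\lambda<1$. Solutions therefore exist for all $\lambda\in[0,1)$. Letting
$\lambda\to1$ along a subsequence, we obtain \eqref{MAeq} and \eqref{MAest}.

Where $f>0$ the equation is elliptic by \eqref{elliptic}, and Schauder theory gives the
smoothness statement. Finally, let $v_1,v_2$ solve \eqref{MAeq} with $\|g+v_i\|_{C^4}\le c'$. Then
$a:D^2(v_1-v_2)=\kappa(v_1-v_2)$ for some $a\ge0$ close to $2e_1\otimes e_1$. Looking at the
extrema of $(v_1-v_2)/b$ and using \eqref{barrier}, we get $v_1=v_2$. This uniqueness, together
with compactness, gives the last two assertions.
\end{proof}

\end{document}
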